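\documentclass[11pt]{amsart}

\usepackage{amsmath, amssymb, amsfonts, hyperref}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\FF}{\mathbb F}
\newcommand{\cB}{\mathcal B}
\newcommand{\cW}{\mathcal W}
\newcommand{\cO}{\mathcal O}
\newcommand{\tB}{\widetilde B}
\newcommand{\tk}{\widetilde\kappa}
\newcommand{\oR}{\overline R}
\newcommand{\col}{\operatorname{col}}
\newcommand{\tor}{\operatorname{Tor}}
\newcommand{\hk}[1]{\varphi_n(#1)}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Hilbert-Kunz Functions over Rings Singular in Codimension One}
\author{Claude}
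\date{Autonomous unpublished manuscript}
\subjclass[2020]{13A35, 13B22, 13D40}
\keywords{Hilbert-Kunz function, second coefficient, $p$-family, seminormal ring}

\begin{document}

\begin{abstract}
The purpose of this paper is to describe the second term of the Hilbert-Kunz function without assuming regularity in codimension one. For every finitely generated module over every Noetherian local ring of characteristic $p$ and dimension $d\ge1$, the function equals $\alpha q^d+\beta(n)q^{d-1}+o(q^{d-1})$, where $q=p^n$ and $\beta$ is periodic. In dimension two the remainder is bounded.

If the ring is excellent with perfect residue field and has at most three geometric branches in codimension one, then $\beta$ is constant and the remainder is $O(q^{d-2})$. This extends the theorems of Huneke, McDermott and Monsky, of Chan and Kurano, and of Hochster and Yao, and the number three is optimal. For the ring itself, the bound on branches may be replaced by seminormality in codimension one, hence by $F$-purity.
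\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Our purpose is to determine the second term of the Hilbert-Kunz function when nothing is assumed about the singularities of the ring. This term is known to stabilize over rings regular in codimension one, and to oscillate in certain other examples. We show that periodic oscillation is the worst that can happen, and that it requires four branches along a subvariety of codimension one.

We first fix notation. Throughout, $(R,\fm)$ is a Noetherian local ring of prime characteristic $p$ and dimension $d\ge1$, and $I$ is an $\fm$-primary ideal. Modules are finitely generated, and the dimension of a prime $\fp$ is $\dim R/\fp$. We write $q=p^n$, and for any ideal $J$ we write $J_n$ for the Frobenius power $J^{[q]}$. The \emph{Hilbert-Kunz function} of a module $M$ is
\[ \hk M=\ell(M/I_nM). \]
Its leading term was found by Monsky.

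\begin{theorem}[Monsky \cite{Mo1}]\label{Monsky}
If $\dim M\le t$, then $\hk M=\alpha q^t+O(q^{t-1})$ for a real number $\alpha$, which is additive on short exact sequences of such modules. If $t=1$, then $\hk M-\alpha q$ is eventually periodic.
\end{theorem}

Following \cite{CK}, we say that $R$ satisfies (R1$'$) if $R_\fp$ is a field for the primes $\fp$ of dimension $d$ and a DVR for those of dimension $d-1$.

\begin{theorem}[Huneke-McDermott-Monsky \cite{HMM}, Chan-Kurano \cite{CK}]\label{HMM}
If $R$ is excellent, has perfect residue field and satisfies {\rm (R1$'$)}, then for every $M$ there are real numbers $\alpha,\beta$ with
$\hk M=\alpha q^d+\beta q^{d-1}+O(q^{d-2})$.
\end{theorem}

The normal case is in \cite{HMM}, and the statement above is \cite[Theorem~3.2]{CK}. Hochster and Yao \cite{HY} independently removed normality for equidimensional rings whose singular locus has codimension at least two.

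Without (R1$'$), the coefficient $\beta$ need not exist. The first examples are one-dimensional \cite{Ku,Mo1}. Every period occurs \cite{Ba}, and there are examples among domains \cite{SZ}. In dimension two, Monsky \cite{Mo2} treated cones over irreducible plane curves. He found a term $(\text{periodic})\cdot q$ and described it through the local rings of the singular points. We know of no general result on the second term for $d\ge2$ beyond Theorem~\ref{HMM}; see the survey \cite{Ch}. Two questions therefore arise. What is the second term in general? Which singularities in codimension one can make it oscillate?

We answer them with the following statements about the expansion
\begin{equation}\label{shape}
\hk M=\alpha q^d+\beta(n)q^{d-1}+\varepsilon_n .
\end{equation}
\begin{enumerate}
\item[(A)] For all $R$, $I$ and $M$, (\ref{shape}) holds with $\beta$ periodic and $\varepsilon_n=o(q^{d-1})$. If $d=2$, then $\varepsilon_n=O(1)$ (Theorem~\ref{thmA}).
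\item[(B)] Let $R$ be excellent with perfect residue field, and with at most three geometric branches at each prime of dimension $d-1$. Then for every $M$, the function $\beta$ is constant and $\varepsilon_n=O(q^{d-2})$ (Theorem~\ref{thmB}).
\item[(C)] Let $R$ be excellent with perfect residue field, and seminormal at each prime of dimension $d-1$. Then the conclusion of (B) holds for $M=R$ (Theorem~\ref{thmC}).
\end{enumerate}
A ring with (R1$'$) has one branch at each such prime, so (B) contains Theorem~\ref{HMM}. It also covers nodes, cusps and triple points in codimension one, and the ring need not be reduced. An example of Kunz shows that (B) fails for four branches, and that (C) does not extend to all modules. For $d\ge 3$ we do not know whether the remainder in (A) is always $O(q^{d-2})$.

The paper is arranged as follows.

Section~\ref{prelim} contains estimates for colengths, and an exact formula comparing the Hilbert-Kunz function of a module with that of a submodule.

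Section~\ref{twisted} proves the limit theorem on which (A) rests. Colengths of $p$-families of ideals are known to have limits by Hern\'andez and Jeffries \cite{HJ} and Polstra and Tucker \cite{PT}; see also \cite{DM}. We need the image of a $p$-family under a fixed matrix. This image is in general not a $p$-family, because the matrix is not raised to the $q$-th power. We compare the matrix with a generic one. The valuations and the method of counting values come from Cutkosky \cite{Cu} and \cite{HJ}.

Section~\ref{main} contains the main theorems. As in \cite{CK}, we pass to the normalization and use the normal case of Theorem~\ref{HMM}. The new point is the contribution of the conductor. As in \cite{Mo2}, it is a sum of local terms. Each term is governed by a configuration of subspaces of a vector space, one for each branch. Three subspaces have no moduli, and this explains the bound in (B).

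Section~\ref{error} applies the results to the additive error defined in \cite{CK} and gives the examples.

\section{Preliminary on Colengths}\label{prelim}

A module of negative dimension is understood to be zero. We begin with two comparison lemmas.

\begin{lemma}[{\cite[Lemma~3.1]{CK}}]\label{codim2}
If the kernel and cokernel of $M\to M'$ have dimension at most $d-2$, then $\hk M=\hk{M'}+O(q^{d-2})$.
\end{lemma}

\begin{lemma}\label{compare}
Let $J$ be an ideal of finite colength in a Noetherian local ring of characteristic $p$. Let $J_nL\subset W_n\subset L$ and $J_nL'\subset W'_n\subset L'$ be modules. Suppose that $g:L\to L'$ and $h:L'\to L$ have cokernels of dimension at most $D-1$, and that $g(W_n)\subset W_n'$ and $h(W'_n)\subset W_n$ for large $n$. Then
$\ell(L/W_n)=\ell(L'/W'_n)+O(q^{D-1})$.
\end{lemma}

\begin{proof}
The cokernel of $L/W_n\to L'/W_n'$ is a quotient of $\operatorname{coker} g$ killed by $J_n$. Its length is $O(q^{D-1})$ by Theorem~\ref{Monsky}. This gives one inequality, and $h$ gives the other.
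\end{proof}

Fix generators $f_1,\dots,f_\mu$ of $I$. For an $R$-module $X$ put
\[ Z_n(X)=\{(x_1,\dots,x_\mu)\in X^\mu \mid f_1^qx_1+\dots+f_\mu^qx_\mu=0\}. \]
Maps of modules are applied to such vectors coordinatewise.

\begin{lemma}\label{formula}
Let $0\to M\to X\stackrel{\pi}{\to}C\to0$ be exact. There is an $\fm$-primary ideal $J$ such that, for all $n$,
\[ \hk M=\hk X-\ell\big(C/(IJ)_nC\big)+\ell\big(C^\mu/(\pi Z_n(X)+J_nC^\mu)\big). \]
\end{lemma}

\begin{proof}
There is $b$ with $\fm^{bq}\subset I_n$ for all $n$. By the Artin-Rees lemma there is $c$ with $\fm^{j+c}X\cap M\subset\fm^jM$ for all $j$. Then $J=\fm^{b+c}$ satisfies $J_nX\cap M\subset I_nM$.

Put $Y=I_nM+I_nJ_nX$. We have $Y\cap M=I_nM$ and $\pi(Y)=(IJ)_nC$, so
\[ \hk M+\ell(C/(IJ)_nC)=\ell(X/Y)=\hk X+\ell(I_nX/Y). \]
The surjection $X^\mu\to I_nX$ given by the $f_i^q$ has kernel $Z_n(X)$ and maps $M^\mu+J_nX^\mu$ onto $Y$. Hence $I_nX/Y\cong C^\mu/(\pi Z_n(X)+J_nC^\mu)$.
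\end{proof}

In the rest of this section and in the next, $B$ is a complete local domain of characteristic $p$ and dimension $D\ge0$, with algebraically closed coefficient field $k$ and fraction field $\kappa$. We fix a proper ideal $J\subset B$ of finite colength.

A \emph{lattice} in a finite-dimensional $\kappa$-vector space is a finitely generated $B$-submodule that spans it. A \emph{family} $W$ is a sequence of $B$-submodules $W_n$ of a fixed lattice $L$, defined for large $n$. We put
\[ \col_n(W)=\ell\big(L/(W_n+J_nL)\big). \]
For families in the same vector space, we write $W\approx W'$ if some nonzero $c\in B$ satisfies $cW_n\subset W_n'$ and $cW'_n\subset W_n$ for all large $n$. This relation is compatible with sums and linear maps. If $U\subset B^s$ and $Q=p^e$, then $U^{[Q]}$ is the submodule generated by the coordinatewise $Q$-th powers of the elements of $U$.

\begin{lemma}\label{col}
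$(a)$ Up to $O(q^{D-1})$, the number $\col_n(W)$ does not depend on $L$ and does not change when $W$ is replaced by $W'\approx W$.

$(b)$ If $\tB$ is a finite extension domain of $B$ of degree $\rho$, then $\col_n(\tB W)=\rho\col_n(W)+O(q^{D-1})$, where the left side is formed with $J\tB$.

$(c)$ If $L=B^s$ and $Q=p^e$ is fixed, then
\[ \ell\big(B^s/(W_n^{[Q]}+J_{n+e}B^s)\big)=Q^D\col_n(W)+O(q^{D-1}). \]
\end{lemma}

\begin{proof}
For (a), apply Lemma~\ref{compare} with $g$ and $h$ equal to multiplication by a suitable nonzero element. For (b) we may take $L=B^s$. Choose $B$-linear maps $B^\rho\to\tB$ and $\tB\to B^\rho$ that become isomorphisms over $\kappa$, tensor them with $B^s$, and apply Lemma~\ref{compare}. Lengths over $B$ and $\tB$ agree because $k$ is algebraically closed. Part (c) is the case $\tB=B^{1/Q}$, which has degree $Q^D$.
\end{proof}

\section{Twisted $p$-Families}\label{twisted}

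A family $U$ in $B^r$ is a \emph{$p$-family} if $U_n^{[p]}\subset U_{n+1}$ for all large $n$. We call it \emph{coherent} if in addition $cU_{n+1}\subset U_n^{[p]}$ for a fixed nonzero $c\in B$. For a coherent family, iteration gives $U_{n+e}\approx U_n^{[p^e]}$ for each fixed $e$.

Let $a$ be an $s\times r$ matrix over $B$. The algebraic closure of $\FF_p$ in the subfield of $\kappa$ generated by the entries of $a$ is a finite field $\FF=\FF_{p^N}\subset k$.

\begin{theorem}\label{limit}
Let $U$ be a $p$-family in $B^r$. There is a real function $\gamma$ with $\gamma(n+N)=\gamma(n)$ such that
\[ \ell\big(B^s/(aU_n+J_nB^s)\big)=\gamma(n)q^D+o(q^D). \]
The remainder is $O(q^{D-1})$ if $U$ is coherent and either
\begin{enumerate}
\item[(i)] the entries of $a$ lie in $\FF$, or
\item[(ii)] $D\le1$ and $B$ is normal.
\end{enumerate}
\end{theorem}

The proof needs two lemmas. Let $P\subset B$ be the $\FF$-algebra generated by the entries of $a$. Since $\FF$ is perfect and algebraically closed in the fraction field of $P$, the ring $k\otimes_\FF P$ is a domain. For the same reason, elements of $P$ that are linearly independent over $\FF$ remain so over $\overline{\FF}_p\subset k$. For a field $\Omega\supset\kappa$ and a multiple $e$ of $N$, there is a ring homomorphism
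\[ \sigma_e:\Omega\otimes_\FF P\to\Omega,\qquad b\otimes x\mapsto b^{p^e}x. \]
It carries the matrix $\mathbf a=1\otimes a$ to $a$.

Suppose that $v$ is a real valuation on $\Omega$ which is trivial on $k$ and has residue field $k$. If $w=\sum b_i\otimes x_i\neq0$ with the $x_i$ linearly independent over $\FF$, put $v(w)=\min v(b_i)$. This is the largest $\gamma$ with $w\in\{b\mid v(b)\ge\gamma\}\otimes P$, so it depends only on $w$.

\begin{lemma}\label{value}
For each nonzero $w\in\Omega\otimes_\FF P$ there is a finite set $\Delta\subset v(\kappa^\times)$ such that $v(\sigma_ew)\in p^ev(w)+\Delta$ for all large multiples $e$ of $N$.
\end{lemma}

\begin{proof}
Write $w=\sum_{i=1}^m b_i\otimes x_i$ as above. After dividing by some $b_j\otimes1$ we may assume $v(w)=0$. Then $b_i=c_i+b_i'$ with $c_i\in k$ not all zero and $v(b_i')>0$. Put $y_e=\sum c_i^{p^e}x_i$. The value of $\sigma_ew-y_e$ tends to infinity with $e$. The set $\Delta$ of values of nonzero elements of $\sum kx_i$ is finite, because elements with distinct values are linearly independent over $k$. So it suffices to prove $y_e\ne0$ for large $e$.

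Let $K$ be the field generated over $\FF_p$ by the $c_i$ and $x_i$. Let $V_e\subset K^{\oplus m}$ be the $K$-span of those linear relations among the $x_i$ whose coefficients are $p^e$-th powers in $K$. The $V_e$ decrease, so they are eventually equal to one space $V$. The reduced echelon basis of $V_e$ has entries in the subfield $K^{p^e}$. Hence that of $V$ has entries in $\bigcap_eK^{p^e}$, which lies in $\overline\FF_p$ because $K$ is finitely generated. The $x_i$ are independent over $\overline\FF_p$, so $V=0$. Thus $y_e\neq0$ for large $e$.
\end{proof}

Put $\cB=B\otimes_\FF P$, so that $\sigma_e$ maps $\cB$ to $B$. A finitely generated $\cB$-module killed by some $J_n$ is finitely generated over the domain $k\otimes_\FF P$, and we denote its rank by $\lambda(\cdot)$. This function is additive, and $\lambda(Y\otimes_\FF P)=\ell(Y)$ for a $B$-module $Y$ of finite length.

\begin{lemma}\label{ineq}
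Let $m$ and $n$ run over the large integers in one residue class modulo $N$. Let $J_n\cB^r\subset\cW_n\subset\cB^r$ and $J_nB^r\subset W_n\subset B^r$ be submodules with $\sigma_{n-m}(\cW_m)\subset W_n$ whenever $m\le n$. Then
\[ \limsup_n\frac{\ell(B^r/W_n)}{p^{nD}}\le\liminf_m\frac{\lambda(\cB^r/\cW_m)}{p^{mD}}. \]
\end{lemma}

\begin{proof}
To a submodule of a free module attach, for each $i$, the ideal of $i$-th coordinates of its elements whose first $i-1$ coordinates vanish. The colength of the submodule, measured by $\ell$ or by $\lambda$, is the sum of the colengths of these ideals. The ideals inherit the hypotheses, so we may assume $r=1$.

By \cite{Cu} and \cite[Section~3]{HJ}, there is a valuation $v$ on $\kappa$ with the following properties. It dominates $B$, its value group $G\subset\mathbb R$ is isomorphic to $\mathbb Z^D$, its residue field is finite over $k$ and hence equals $k$, and there is $A_0$ such that every $b\in B$ with $v(b)\ge A_0j$ lies in $\fm_B^j$. If $D=0$ we take the trivial valuation. Write $B_{\ge x}$ and $B_{>x}$ for the valuation ideals. Then there is $A>0$ with $B_{>Aq}\subset J_n$ for all $n$.

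Let $S=v(B\setminus0)$ and $g(x)=\#(S\cap[0,x])$. For $\gamma\in S$ we have $B_{\ge\gamma}/B_{>\gamma}\cong k$. So $g(x)=\ell(B/B_{>x})=O(x^D)$. Filtering $B$ by the $B_{\ge\gamma}$, and $\cB$ by the $B_{\ge\gamma}\otimes P$, we get
\begin{equation}\label{count}
\ell(B/W_n)=\#\big(S\setminus v(W_n)\big),\qquad \lambda(\cB/\cW_n)=\#\big(S\setminus v(\cW_n)\big).
\end{equation}
For the second equality, note that a cyclic module over $k\otimes P$ has rank one if it is free and rank zero otherwise. All the values counted in (\ref{count}) are at most $Aq$.

Choose $y_1,\dots,y_D\in\kappa$ whose values are a basis of $G$, and a nonzero $c\in B$ with all $cy_i\in B$. For an integer $Q\ge1$ let $T_Q$ be the set of values of the elements
\[ c^{DQ}y_1^{i_1}\cdots y_D^{i_D}\in B,\qquad 0\le i_1,\dots,i_D<Q. \]
It is a translate of the box $\{0,\dots,Q-1\}^D$ in $G$, and $T_Q\subset S\cap[0,hQ]$ for a constant $h$. The sets $Q\gamma+T_Q$, for $\gamma\in S$, are pairwise disjoint subsets of $S$. Hence $g(Q(x+h))\ge Q^Dg(x)$, and so $\liminf_y g(y)/y^D\ge g(x)/(x+h)^D$ for every $x>0$. It follows that $g(x)/x^D$ has a finite limit $\omega$.

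Fix $m$, and put $\Gamma=v(\cW_m)\cap[0,Ap^m]$. By (\ref{count}),
\[ \#\Gamma=g(Ap^m)-\lambda(\cB/\cW_m). \]
For $\gamma\in\Gamma$ choose $w_\gamma\in\cW_m$ of value $\gamma$. Let $n=m+e$ be large and put $Q=p^e$. By Lemma~\ref{value}, the element $\sigma_ew_\gamma\in W_n$ has value $Q\gamma+\delta$, where $\delta$ lies in a finite subset of $G$ independent of $e$. Since $W_n$ is an ideal, $v(W_n)$ contains $Q\gamma+\delta+T_Q$. It therefore contains all but $O(Q^{D-1})$ points of the box $Q\gamma+T_Q$. These boxes are disjoint and lie in $S\cap[0,Q(Ap^m+h)]$. Hence
\[ \ell(B/W_n)\le g\big(Q(Ap^m+h)\big)-Q^D\,\#\Gamma+O(Q^{D-1}), \]
with an implied constant depending on $m$. Dividing by $p^{nD}$ gives
\[ \limsup_n\frac{\ell(B/W_n)}{p^{nD}}\le\omega(A+hp^{-m})^D-\frac{g(Ap^m)}{p^{mD}}+\frac{\lambda(\cB/\cW_m)}{p^{mD}}. \]
As $m\to\infty$, the difference of the first two terms tends to zero.
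\end{proof}

Lemma~\ref{ineq} is only an upper bound. We obtain a limit by applying it to both the image and the kernel of $a$.

\begin{proof}[Proof of Theorem~\ref{limit}]
Replacing $U_n$ by $U_n+J_nB^r$ affects neither the hypotheses nor the conclusion, so assume $U_n\supset J_nB^r$. Let $n$ run over one residue class modulo $N$. Put $\mathcal U_n=U_n\otimes_\FF P$ and
\begin{align*}
W_n&=aU_n+J_nB^s, & W_n'&=\{u\in U_n\mid au\in J_nB^s\},\\
\cW_n&=\mathbf a\,\mathcal U_n+J_n\cB^s, & \cW_n'&=\{u\in\mathcal U_n\mid\mathbf au\in J_n\cB^s\}.
\end{align*}
Since $\sigma_e(\mathcal U_m)\subset U_{m+e}$, $\sigma_e(J_m\cB)\subset J_{m+e}$ and $\sigma_e(\mathbf a)=a$, Lemma~\ref{ineq} applies to each of the pairs
\[ (\cW_n,W_n),\quad(\cW'_n,W'_n),\quad(\mathcal U_n,U_n),\quad(J_n\cB,J_n). \]
For the last two pairs the two colengths are equal. Hence
\[ u_n=q^{-D}\big(\ell(B^r/U_n)+s\,\ell(B/J_n)\big) \]
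has a finite limit $u$.

Let $x_n,x_n',\xi_n,\xi_n'$ be the colengths of $W_n,W_n',\cW_n,\cW_n'$, divided by $q^D$. The isomorphism $U_n/W_n'\cong W_n/J_nB^s$ and its analogue over $\cB$ give
\[ x_n+x_n'=u_n=\xi_n+\xi_n'. \]
Using Lemma~\ref{ineq} twice, we find
\[ \liminf x_n=u-\limsup x_n'\ge u-\liminf\xi_n'=\limsup\xi_n\ge\limsup x_n. \]
So $x_n$ converges in each residue class, which is the first assertion.

Assume now that $U$ is coherent. In case (i) we have
\[ (aU_n)^{[p^N]}=aU_n^{[p^N]}\approx aU_{n+N}. \]
Lemma~\ref{col}(a),(c) gives $x_{n+N}-x_n=O(1/q)$, and summation gives $x_n=\gamma(n)+O(1/q)$.

In case (ii) with $D=0$, the $x_n$ are integers, so $x_n=\gamma(n)$ for large $n$. It remains to treat $B=k[[t]]$, with $J=(t^j)$. Let $\Omega=k((t^{\mathbb R}))$ be the field of Hahn series and $\cO$ its valuation ring. This field is perfect and maximally complete, with residue field $k$ and value group $\mathbb R$. Consequently every norm on $\Omega^r$ has an orthonormal basis \cite[Section~1.3]{BE}.

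Let $L_n\subset\cO^r$ be the $\cO$-span of the coordinatewise $q$-th roots of the elements of $U_n$. It is free of rank $r$. Coherence gives a constant $c$ with $t^{c/pq}L_{n+1}\subset L_n\subset L_{n+1}$. Hence $t^{c/q}L_m\subset L_n\subset L_m$ for $m\ge n$. The norms with unit balls $L_n$ therefore converge to a norm whose unit ball $L\subset\cO^r$ satisfies $t^{c/q}L\subset L_n\subset L$. Let $H$ be a matrix whose columns are a basis of $L$, and let $H^{[q]}$ be its entrywise $q$-th power. Then
\[ t^cH^{[q]}\cO^r\subset\cO U_n\subset H^{[q]}\cO^r. \]

The colength of $W_n$ is the least value of an $s\times s$ minor of a matrix of generators of $\cO W_n$. By the last display, it differs by at most $sc$ from the least value of an $s\times s$ minor of the block matrix
\[ \big(\,aH^{[q]}\ \big|\ t^{jq}\cdot 1_s\,\big). \]
Fix $m$, and let $n=m+e$ with $N\mid e$. These minors are the elements $\sigma_ew$, where $w$ runs over the finitely many $s\times s$ minors of the matrix
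\[ \big(\,\mathbf a\,(H^{[p^m]}\otimes1)\ \big|\ (t^{jp^m}\otimes1)\cdot1_s\,\big) \]
over $\Omega\otimes_\FF P$. By Lemma~\ref{value}, their least value is $p^e\min_{w\ne0}v(w)+O(1)$. This proves (ii).
\end{proof}

\section{Main Theorems}\label{main}

Suppose that $R$ is excellent. Let $\fn$ be the intersection of its primes of dimension $d$, and let $\oR$ be the normalization of $R/\fn$. For a prime $\fp$ of dimension $d-1$, let $b(\fp)$ be the number of $R$-algebra homomorphisms from $\oR$ to an algebraic closure of the residue field at $\fp$. We call it the \emph{number of geometric branches} at $\fp$. When $\dim R_\fp=1$, it is the number of minimal primes of the strict henselization of $R_\fp$, and it is at most the multiplicity of $R_\fp$. We write $\oR/R$ for the cokernel of $R\to\oR$.

We prepare for the theorems with two reductions.

\begin{lemma}\label{base}
There is a flat local map $R\to R'$ such that $R'$ is complete, $\fm R'$ is its maximal ideal, and its residue field is algebraically closed. This map preserves $d$ and Hilbert-Kunz functions. If $R$ is excellent with perfect residue field, then $\fn R'$ is the intersection of the primes of $R'$ of dimension $d$, and each of the following conditions passes from $R$ to $R'$:
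\begin{enumerate}
\item[(i)] $b(\fp)\le3$ for all primes $\fp$ of dimension $d-1$;
\item[(ii)] $\fp(\oR/R)_\fp=0$ for all primes $\fp$ of dimension $d-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\widehat R=k_0[[x_1,\dots,x_m]]/\mathfrak a$ and put $R'=\overline{k_0}[[x_1,\dots,x_m]]/(\mathfrak a)$. The first assertions are clear.

If $R$ is excellent and $k_0$ is perfect, then $R\to R'$ is formally smooth, hence regular \cite{An}. So $R'/\fn R'$ is reduced, and its normalization is $\oR\otimes_RR'$. It is also equidimensional, since $R/\fn$ is excellent and equidimensional and extension of the coefficient field preserves equidimensionality. Primes of $R$ of dimension less than $d$ extend to ideals of dimension less than $d$. This proves the claim about $\fn R'$.

Let $\fp'\subset R'$ have dimension $d-1$, and put $\fp=\fp'\cap R$. Then $\fp$ has dimension $d$ or $d-1$. In the first case $(\oR/R)_\fp=0$, so both conditions hold at $\fp'$. In the second case $\fp'$ is minimal over the radical ideal $\fp R'$. Then $\fp'R'_{\fp'}=\fp R'_{\fp'}$ and $b(\fp')=b(\fp)$, and both conditions are inherited.
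\end{proof}

Assume for the moment that $R$ is complete with algebraically closed residue field. We write ${}^eM$ for $M$ with scalars restricted along the $e$-th power of Frobenius. This is an exact functor, it preserves finite generation and associated primes, and
\[ \hk{{}^eM}=\varphi_{n+e}(M),\qquad Z_n({}^eM)=Z_{n+e}(M). \]
An exact sequence of $R$-modules $0\to M\to X\to C\to0$ is called \emph{admissible} if $X$ is a torsion-free $\oR$-module, $\dim C\le d-1$, and $\fp C_\fp=0$ for all primes $\fp$ of dimension $d-1$.

\begin{lemma}\label{reduce}
Let $R$ be complete with algebraically closed residue field. For every $M$ there are an integer $e\geq 0$, a real number $\beta_0$ and an admissible sequence $0\to M'\to X\to C\to0$ such that
\[ \varphi_{n+e}(M)=\hk{M'}+\beta_0q^{d-1}+O(q^{d-2}). \]
\end{lemma}

\begin{proof}
Let $T$ be the largest submodule of $M$ of dimension less than $d$. All associated primes of $M/T$ have dimension $d$. Choose $c\in\fm$ that kills $T$ and lies in no prime of dimension $d$. It is a nonzerodivisor on $M/T$, so $T\cap cM=0$ and $T$ embeds in $Y=M/cM$. After applying ${}^e(\cdot)$ to $T$, $M$ and $Y$ for a large $e$, we may assume that $\fn$ kills $M/T$ and that $\sqrt{cR}$ kills $Y$.

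Invert the elements outside the union of the primes of dimension $d-1$ that contain $c$. Then $R/\sqrt{cR}$ becomes a product of fields, and $T\to Y$ splits. So there is a map $M\to Y\to T$ whose restriction to $T$ is multiplication by an element $c'$ outside those primes. The kernel and cokernel of the resulting map $M\to M/T\oplus T$ are supported in $V(c,c')$, which has dimension at most $d-2$. By Lemma~\ref{codim2} and Theorem~\ref{Monsky}, we may replace $M$ by $M/T$ at the cost of a term $\beta_0q^{d-1}+O(q^{d-2})$.

Now $M$ is torsion-free over $R/\fn$. Let $X$ be the $\oR$-span of $M$ in its localization at the nonzerodivisors of $R/\fn$, and put $C=X/M$. Then $\dim C\le d-1$. A second application of ${}^e(\cdot)$ to this sequence makes the annihilator of $C$ a radical ideal, and the sequence is then admissible.
\end{proof}

We next attach linear algebra data to an admissible sequence $0\to M\to X\stackrel{\pi}{\to}C\to0$ and a prime $\fp$ of dimension $d-1$ in the support of $C$. Put $B=R/\fp$, with fraction field $\kappa$. Choose a finite normal extension $\tk$ of $\kappa$ containing copies of the residue fields of $\oR$ at the primes over $\fp$. Let $\tB$ be the integral closure of $B$ in $\tk$.

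There are $b(\fp)$ homomorphisms of $R$-algebras $\tau:\oR\to\tk$, and they take values in $\tB$. They index a decomposition
\[ \Lambda=\oR\otimes_R\tk=\prod_\tau\Lambda_\tau \]
into Artinian local algebras with residue field $\tk$. Let $\epsilon_\tau$ be the corresponding idempotents, and put
\[ E=C\otimes_R\tk,\qquad E_\tau=(\pi\otimes1)\big(\epsilon_\tau(X\otimes_R\tk)\big)\subset E. \]
We say that the \emph{configuration} at $\fp$ is \emph{defined over} a subfield $\FF\subset\tk$ if $E$ has a basis in which every $E_\tau$ is spanned by vectors with coordinates in $\FF$.

\begin{proposition}\label{key}
Let $R$ be complete with algebraically closed residue field, and let $0\to M\to X\stackrel{\pi}{\to}C\to0$ be admissible. Then {\rm(\ref{shape})} holds with $\beta$ periodic and $\varepsilon_n=o(q^{d-1})$. Moreover:

$(a)$ If $d\le2$, then $\varepsilon_n=O(q^{d-2})$.

$(b)$ If all the configurations are defined over $\FF_{p^N}$, then $\beta(n+N)=\beta(n)$ and $\varepsilon_n=O(q^{d-2})$.
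\end{proposition}

\begin{proof}
Take $J$ as in Lemma~\ref{formula}. The ring $\oR$ is a product of complete normal local domains of dimension $d$ with the same residue field as $R$. So the normal case of Theorem~\ref{HMM} applies to $\hk X$, and Theorem~\ref{Monsky} applies to $\ell(C/(IJ)_nC)$. Hence there are constants $\alpha$ and $\beta_0$ with
\begin{equation}\label{theta}
\hk M=\alpha q^d+\beta_0q^{d-1}+\theta_n+O(q^{d-2}),
\end{equation}
where $\theta_n=\ell\big(C^\mu/(\pi Z_n(X)+J_nC^\mu)\big)$.

\smallskip
\emph{Step 1: separating the primes.} Let $\fp_1,\dots,\fp_m$ be the primes of dimension $d-1$ in the support of $C$. The image $C_i$ of $C$ in $C_{\fp_i}$ is a lattice over $R/\fp_i$. Let $\pi_i:X\to C_i$ be the induced map. Choose $c_i\notin\fp_i$ that kills the kernel of $C\to C_i$. Multiplication by $c_i$ induces a map $C_i\to C$ which carries $\pi_iZ_n(X)$ into $\pi Z_n(X)$. The maps $C\to\bigoplus C_i$ and $\bigoplus C_i\to C$ are surjective at every $\fp_i$. Lemma~\ref{compare} now gives
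\[ \theta_n=\sum_i\col_n\big(\pi_iZ_n(X)\big)+O(q^{d-2}). \]
Fix $\fp=\fp_i$. By Lemma~\ref{col}(b), it suffices to study the colength of the $\tB$-span $W_n$ of the image of $Z_n(X)$ in $E^\mu$.

\smallskip
\emph{Step 2: the syzygies of $\oR$.} Put $Z_n=Z_n(\oR)$ and fix $Q=p^e$. Let $Z_n^{[Q]}X$ be the submodule of $X^\mu$ generated by the vectors $(z_1^Qx,\dots,z_\mu^Qx)$ with $z\in Z_n$ and $x\in X$. We claim that there is $c\in R\setminus\fp$ such that, for all $n$,
\begin{equation}\label{syz}
c^QZ_{n+e}(X)\subset Z_n^{[Q]}X\subset Z_{n+e}(X).
\end{equation}
The second inclusion is clear. The ring $\oR_\fp$ is a product of Dedekind domains, so the torsion-free module ${}^eX$ is projective at $\fp$. Hence there are $x_j\in X$, $\oR$-linear maps $\psi_j:{}^eX\to\oR$ and $c\notin\fp$ such that
\[ c^Qy=\sum_j\psi_j(y)^Qx_j\qquad\text{for all }y\in X. \]
Each $\psi_j$ maps $Z_{n+e}(X)=Z_n({}^eX)$ into $Z_n$, which proves (\ref{syz}).

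Define $U_{\tau,n}=\tB\,\tau(Z_n)\subset\tB^\mu$. The same argument gives (\ref{syz}) with $\oR$ in place of $X$ and $e=1$. Applying $\tau$ shows that $U_\tau$ is a coherent $p$-family.

\smallskip
\emph{Step 3: separating the branches.} Choose $Q=p^e$ so that every nilpotent element of $\Lambda$ has $Q$-th power zero. For $z\in\oR$, the element $z^Q$ then acts on $\epsilon_\tau(X\otimes\tk)$ as the scalar $\tau(z)^Q$. Let $\widetilde X$ be the image of $X\otimes\tB$ in $X\otimes\tk$. It is a lattice, and so is $\bigoplus_\tau\epsilon_\tau\widetilde X$. By (\ref{syz}) and coherence, the $\tB$-span of the image of $Z_n(X)$ in $(X\otimes\tk)^\mu$ is $\approx$ to
\[ Z_{n-e}^{[Q]}\widetilde X\;\approx\;\bigoplus_\tau U_{\tau,n-e}^{[Q]}\cdot\epsilon_\tau\widetilde X\;\approx\;\bigoplus_\tau U_{\tau,n}\cdot\epsilon_\tau\widetilde X. \]
Here $U\cdot L$ is the span of the vectors $(u_1x,\dots,u_\mu x)$ with $u\in U$ and $x\in L$.

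Choose a basis of $E$, say of $s$ elements, and for each $\tau$ finitely many vectors $a_{\tau j}\in\tB^s$ spanning $E_\tau$. These vectors generate a lattice in $E_\tau$, and the image of $\epsilon_\tau\widetilde X$ is another. Applying $\pi\otimes1$ to the last display therefore gives
\[ W_n\approx\sum_{\tau,j}U_{\tau,n}\cdot a_{\tau j}=aU_n,\qquad\text{where } U_n=\bigoplus_{\tau,j}U_{\tau,n}. \]
The family $U$ is a coherent $p$-family. The nonzero entries of the matrix $a$ are coordinates of the $a_{\tau j}$.

\smallskip
Lemma~\ref{col}(a) and Theorem~\ref{limit}, applied to the normal domain $\tB$ with $D=d-1$, now give
\[ \col_n(W)=\gamma(n)q^{d-1}+o(q^{d-1}) \]
with $\gamma$ periodic. With (\ref{theta}) and Step 1, this proves the first assertion. Part (a) follows from Theorem~\ref{limit}(ii). In (b) we can take $a$ with entries in $\FF_{p^N}$, and Theorem~\ref{limit}(i) applies.
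\end{proof}

\begin{theorem}\label{thmA}
Let $(R,\fm)$ be a Noetherian local ring of characteristic $p$ and dimension $d\ge1$, let $I$ be $\fm$-primary, and let $M$ be a finitely generated $R$-module. There are $\alpha\in\mathbb R$ and a periodic function $\beta:\mathbb N\to\mathbb R$ such that
\[ \hk M=\alpha q^d+\beta(n)q^{d-1}+o(q^{d-1}). \]
If $d=2$, then $\hk M=\alpha q^2+\beta(n)q+O(1)$.
\end{theorem}

\begin{proof}
By Lemma~\ref{base} we may assume that $R$ is complete with algebraically closed residue field. The asserted form is unchanged by a shift of $n$. So the theorem follows from Lemma~\ref{reduce} and Proposition~\ref{key}.
\end{proof}

\begin{theorem}\label{thmB}
Assume in addition that $R$ is excellent with perfect residue field, and that $b(\fp)\le3$ for every prime $\fp$ of dimension $d-1$. Then for every $M$ there are $\alpha,\beta\in\mathbb R$ such that
\[ \hk M=\alpha q^d+\beta q^{d-1}+O(q^{d-2}). \]
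\end{theorem}

\begin{proof}
Lemmas~\ref{base} and \ref{reduce} reduce us to the situation of Proposition~\ref{key}, with at most three subspaces $E_\tau$ at each $\fp$. A finite-dimensional vector space with three subspaces is a direct sum of one-dimensional such systems and of copies of a plane with three distinct lines. This classical fact is the case $D_4$ of Gabriel's theorem \cite{Ga}. The three lines are spanned by $(1,0)$, $(0,1)$ and $(1,1)$ in a suitable basis. So every configuration is defined over $\FF_p$, and Proposition~\ref{key}(b) applies with $N=1$.
\end{proof}

For the ring itself, any number of branches can be allowed if they meet transversally. Recall that a reduced excellent local ring of dimension one is seminormal exactly when its maximal ideal is the Jacobson radical of its normalization. Fields are also seminormal.

\begin{theorem}\label{thmC}
Let $R$ be excellent with perfect residue field. Assume that $R_\fp$ is reduced and seminormal for every prime $\fp$ of dimension $d-1$; this holds if $R$ is $F$-pure. Then there are $\alpha,\beta\in\mathbb R$ such that
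\[ \hk R=\alpha q^d+\beta q^{d-1}+O(q^{d-2}). \]
\end{theorem}

\begin{proof}
Let $\fn'$ be the intersection of the minimal primes of dimension $d-1$, or the unit ideal if there are none. The map $R\to R/\fn\oplus R/\fn'$ is an isomorphism at all primes of dimension at least $d-1$. By Lemma~\ref{codim2} and Theorem~\ref{Monsky}, we may assume $\fn=0$.

Seminormality gives condition (ii) of Lemma~\ref{base}. We may therefore assume that $R$ is complete with algebraically closed residue field, and that $0\to R\to\oR\to\oR/R\to0$ is admissible. At a prime $\fp$ we have $E=\Lambda/\tk\cdot1$, and $E_\tau$ is the image of $\Lambda_\tau$. Choose a basis of each $\Lambda_\tau$ that contains $\epsilon_\tau$. In the union of these bases, $1=\sum\epsilon_\tau$ has coordinates in $\FF_p$. So the configuration is defined over $\FF_p$, and Proposition~\ref{key}(b) applies.

Finally, suppose that $R$ is $F$-pure. Then $R_\fp$ is reduced, and its principal ideals are Frobenius closed. Hence a fraction whose $p$-th power lies in $R_\fp$ lies in $R_\fp$. If $\dim R_\fp=1$, some Frobenius power of the Jacobson radical of $\oR_\fp$ lies in the conductor. The radical itself is then contained in $R_\fp$, so $R_\fp$ is seminormal.
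\end{proof}

\section{Additive Error and Examples}\label{error}

In \cite{CK}, the \emph{additive error} of an exact sequence $0\to M_1\to M_2\to M_3\to0$ is defined as $\hk{M_1}-\hk{M_2}+\hk{M_3}$, and it is estimated over domains with (R1$'$). The growth of $\tor_1$ over normal rings is studied in \cite{HMM}. We can now describe the order of both over any ring.

\begin{corollary}\label{additive}
The additive error of a short exact sequence has the form $\gamma(n)q^{d-1}+o(q^{d-1})$ with $\gamma$ periodic. So does $\ell(\tor_i^R(M,R/I_n))$, for every $M$ and every $i\ge1$. The remainder is $O(1)$ if $d=2$. Under the hypotheses of Theorem~\ref{thmB}, $\gamma$ is constant and the remainder is $O(q^{d-2})$.
\end{corollary}

\begin{proof}
The terms in $q^d$ cancel by Theorem~\ref{Monsky}, so the statements on the additive error follow from Theorems~\ref{thmA} and \ref{thmB}. The length of $\tor_1^R(M,R/I_n)$ is the additive error of a sequence $0\to M_1\to F\to M\to0$ with $F$ free. The higher $\tor$ modules are $\tor_1$ of syzygies of $M$.
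\end{proof}

The next two examples show that the hypotheses of Theorems~\ref{thmB} and \ref{thmC} are sharp in the sense stated in the introduction.

\begin{example}[Kunz \cite{Ku}; see also \cite{Ch}]\label{Kunz}
Let $k$ be algebraically closed with $p\equiv2\pmod3$, and put $R_0=k[[x,y]]/(y^4-x^3y)$. This ring is free over $k[[x]]$ with basis $1,y,y^2,y^3$. We have $y^q=x^{q-1}y$ for even $n$, and $y^q=x^{q-2}y^2$ for odd $n$. Modulo $x^q$, these elements generate ideals of length $3$ and $4$ respectively. For $R=R_0[[t_1,\dots,t_{d-1}]]$ and $I=\fm$ we obtain
\[ \hk R=\begin{cases}4q^d-3q^{d-1}&\text{if $n$ is even},\\ 4q^d-4q^{d-1}&\text{if $n$ is odd}.\end{cases} \]
The ring $R$ has four branches at $(x,y)$ and is regular at the other primes of dimension $d-1$. So in every dimension, three is the largest bound for which Theorem~\ref{thmB} holds.
\end{example}

\begin{example}
Let $R$ be the seminormalization of the ring $R_0$ above. It is the complete local ring of the four coordinate axes in $k^4$, and it is $F$-pure. For large $e$, the map $z\mapsto z^{p^e}$ sends $R$ into $R_0$ and makes $R_0$ a finitely generated $R$-module $M$. With $I=(x,y)R$ we have $\hk M=\varphi_{n+e}(R_0)$, whose second coefficient is not constant. So Theorem~\ref{thmC} does not extend to all modules.
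\end{example}

\begin{remark}
The weaker remainder $o(q^{d-1})$ is needed in our proof only when $d\ge3$ and some configuration is not defined over a finite field. This requires at least four branches; the basic case is four lines in a plane whose cross-ratio is transcendental over $\FF_p$. We have neither a proof of the bound $O(q^{d-2})$ in that case nor a counterexample.
\end{remark}

\end{document}
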